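\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Spin}{\mathbb{S}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Coupled Dirac-Yang-Mills Pairs in Dimensions Three and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirac-Yang-Mills equations have infinitely many coupled solutions on every closed Riemannian spin manifold of dimension three, for any mass, and of dimension four, for any positive mass. The solutions come from a super-quadratic perturbation of the action, whose topology is computed fiberwise over the space of connections. In dimension four the perturbation is removed by showing that the mass excludes bubbling.
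\end{abstract}

\section{Introduction}

Yang-Mills theory on a closed connected Riemannian manifold $M^n$ studies the action $\frac12\int_M|F_{\mathbb A}|^2$, defined on the connections $\mathbb A$ of a principal bundle $P$ with compact structure group $G$. When $M$ is spin, one adds matter by choosing a unitary representation $\pi:G\to U(W)$ and a mass $m\in\R$. The action becomes
$$\frac12\int_M|F_{\mathbb A}|^2+\frac12\int_M\big(\langle\D_{\mathbb A}\Psi,\Psi\rangle-m|\Psi|^2\big),$$
where $\Psi$ is a spinor with values in $P\times_\pi W$ and $\D_{\mathbb A}$ is the twisted Dirac operator. Its critical points, the Dirac-Yang-Mills pairs, solve
\begin{equation}\label{DYM}
d_{\mathbb A}^*F_{\mathbb A}=\mathbb J(\Psi),\qquad \D_{\mathbb A}\Psi=m\Psi,
\end{equation}
where $\langle\mathbb J(\Psi),b\otimes Y\rangle=-\frac12\langle b\cdot\pi_*(Y)\Psi,\Psi\rangle$. A pair is called coupled if $\mathbb J(\Psi)\not\equiv0$, that is, if $\mathbb A$ is not itself a Yang-Mills connection.

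The basic case is electrodynamics, $G=U(1)$. Let $\Spin$ be the complex spinor bundle and $L$ a Hermitian line bundle. Fix a unitary connection $A_0$ on $L$ with harmonic curvature $iF_0$. For a real $1$-form $a$, the connection $A_0+ia$ has curvature $iF_a$, where $F_a=F_0+da$, and Dirac operator $\D_a=\D_0+ia\cdot$ on $\Spin\otimes L$. The system (\ref{DYM}) then reads
\begin{equation}\label{MD}
d^*F_a=J(\psi),\qquad \D_a\psi=m\psi,\qquad J(\psi)(X)=-\tfrac12\langle iX\cdot\psi,\psi\rangle .
\end{equation}

The regularity theory of these equations goes back to Parker \cite{Pa}; see also \cite{Ot} and \cite{I}. Solitary waves on Minkowski space were obtained in \cite{EGS}, but little is known about existence on closed manifolds. Lindstr\"om \cite{Li} studied the massless system and constructed uncoupled pairs. The coupled pairs known to us depend on symmetry: the zero modes of Loss and Yau \cite{LY} give abelian examples on the round $S^3$, and Lindstr\"om and Sobak \cite{LS} give $SU(2)$ examples on $S^1\times S^2$ with special radii and on some products. The parallel question for Dirac-harmonic maps was raised by Ammann \cite{Am}, and was recently answered for tori and products in \cite{JZ} and \cite{Be} by a reduction to curves. We know of no theorem which produces even one coupled Dirac-Yang-Mills pair on a general closed manifold with a prescribed metric.

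Our main result gives infinitely many, with no condition on the metric or on the spin structure.

\begin{theorem}\label{main}
Let $M$ be a closed connected Riemannian spin manifold of dimension $n$. Assume that one of the following holds:
\begin{enumerate}[(1)]
\item $n=3$, $m\in\R$ and $c_1(L)$ is torsion;
\item $n=4$, $m>0$ and $L$ is arbitrary.
\end{enumerate}
Then (\ref{MD}) has a sequence of smooth coupled solutions $(a_k,\psi_k)$ with $\int_M|F_{a_k}|^2\to\infty$.
\end{theorem}

These solutions can be placed in any gauge theory.

\begin{theorem}\label{nonab}
Let $G$ be compact and connected and let $\pi$ be non-trivial. Assume either that $n=3$, $m\in\R$ and $P$ is trivial, or that $n=4$, $m>0$ and $P$ reduces to a maximal torus. Then (\ref{DYM}) has a sequence of smooth coupled solutions whose Yang-Mills energies tend to infinity.
\end{theorem}

Dimension four is critical, and there the proof rests on the following result. No bound on the spinor is assumed.

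\begin{theorem}\label{cpt}
Let $n=4$ and $m\ne0$. For every $\Lambda$, the set of smooth solutions of (\ref{MD}) with $\int_M|F_a|^2\le\Lambda$ is compact in $C^\infty$ modulo gauge transformations.
\end{theorem}

Our approach to existence is taken from the work of Isobe and Maalaoui \cite{IM} on Dirac-geodesics. They regard the configuration space as a bundle over the bosonic variable, consider a super-quadratic term in the spinor, and grade critical points by the spectral flow. The homology of each fiber vanishes, so the total homology vanishes by a Leray-Serre spectral sequence, and this is an obstruction to having only trivial critical points.

We use an equivariant form of this idea which does not need a Floer complex. After a super-quadratic term is added to the action, each fiber is replaced by a sphere of spinors. The contractibility of this sphere, which corresponds to the vanishing in \cite{IM}, means that its antipodal quotient has cohomology in every degree. We show, by working over the base, that a bounded level of the action carries only a bounded range of relative degrees. Hence there are critical points above every level.

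Unlike in \cite{IM}, the perturbation must then be removed. In dimension four we do this with a Pohozaev identity, following the strategy of Devillanova and Solimini \cite{DS} for the Brezis-Nirenberg problem, and with pointwise estimates in the spirit of \cite{DHR}. For Pohozaev obstructions in pure Yang-Mills theory, see \cite{Yin} and \cite{Ga}. The special difficulty here is that the current controls only the product of the two chiral components of $\psi$, so the energy gives no direct bound on the spinor.

The paper has four parts:
\begin{itemize}
\item Section 2 defines the relative Morse index and finds fibers where it is large.
\item Section 3 introduces the perturbed functional and proves the compactness results.
\item Section 4 bounds the topology of its sublevel sets.
\item Section 5 deduces the existence theorems. Two technical lemmas are left to the Appendix.
\end{itemize}

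\section{Relative Morse index}

We write $(\cdot,\cdot)$ for the real $L^2$-product, $\|\cdot\|$ for its norm and $\|\cdot\|_p$ for the $L^p$-norm. All dimensions and multiplicities are real. Clifford multiplication is skew-Hermitian, with $X\cdot X\cdot=-|X|^2$.

If $n=4$ and $\varphi\ne0$ is a positive spinor at $x$, then $X\mapsto iX\cdot\varphi$ is $|\varphi|$ times an isometry of $T_xM$ onto $(\Spin^-\otimes L)_x$. If $n=3$, the operators $iX\cdot$ are the traceless Hermitian endomorphisms of $\Spin_x$. Consequently
\begin{equation}\label{Jnorm}
|J(\psi)|=\tfrac12|\psi|^2\quad(n=3),\qquad |J(\psi)|=|\psi^+||\psi^-|\quad(n=4).
\end{equation}
Also, $d^*J(\psi)=0$ whenever $\psi$ is an eigenspinor of some $\D_a$.

Let $\A$ be the space of coclosed $1$-forms of class $H^2$, with norm $\|(1+\Delta)a\|$, where $\Delta$ is the Hodge Laplacian. Let $\Har$ be the space of harmonic $1$-forms, $b_1=\dim\Har$, and let $h(a)$ be the harmonic part of $a$. The forms $\ell\in\Har$ with periods in $2\pi\Z$ make up a lattice $\Gamma$. For $\ell\in\Gamma$ choose $u_\ell:M\to S^1$ with $u_\ell^{-1}du_\ell=i\ell$. Then $\D_{a-\ell}(u_\ell\psi)=u_\ell\D_a\psi$. We fix a closed fundamental parallelotope $\Har_0$ of $\Gamma$, and call $a\in\A$ normalized if $h(a)\in\Har_0$. Every smooth pair is gauge equivalent to a normalized one.

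Under the hypotheses of Theorem \ref{main}, we set
$$T_a=\D_a-m\ \text{ on }\Spin\otimes L\quad(n=3),\qquad T_a=\D_a^2-m^2\ \text{ on }\Spin^+\otimes L\quad(n=4),$$
and $q(a,v)=(T_av,v)$. Let $V_j$ be the sum of the eigenspaces of $T_0$ with eigenvalue in $[-j,j]$, and let $P_j$ be the projection onto $V_j$. If $n=4$ we put $N_j=0$. If $n=3$ we fix $\lambda_0\notin\Spec(\D_0)$, and let $N_j$ be the number of eigenvalues of $\D_0|_{V_j}$ below $\lambda_0$.

\begin{proposition}\label{test}
For every $k$ there is a smooth $a\in\A$ such that, for all large $j$, the form $q(a,\cdot)$ is negative definite on a subspace of $V_j$ of dimension $N_j+k$.
\end{proposition}

For $n=3$, this is a statement about the spectral flow.

\begin{definition}
Let $n=3$, let $a$ be smooth and let $\lambda\notin\Spec(\D_a)$. The relative Morse index of $(a,\lambda)$ is
$$\iota(a,\lambda)=-\mathsf{sf}\{\D_{sa}-(1-s)\lambda_0-s\lambda\}_{0\le s\le1}.$$
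\end{definition}

Any other path of parameters gives the same number. If $\lambda'\ge\lambda+\|a-a'\|_\infty$, the segment from $\D_a-\lambda$ to $\D_{a'}-\lambda'$ is non-increasing, and so $\iota(a,\lambda)\le\iota(a',\lambda')$.

\begin{lemma}\label{flow}
Let $n=3$ and let $c_1(L)$ be torsion.
\begin{enumerate}[(1)]
\item For every $\lambda_1$, the numbers $\iota(h,\lambda)$ with $h\in\Har$ and $\lambda\le\lambda_1$ are bounded above.
\item For every $k$ there are a smooth $a\in\A$ and $\lambda<m$ with $\iota(a,\lambda)\ge k$.
\end{enumerate}
\end{lemma}
\textit{Proof.} By \cite{APS}, the difference $\iota(h-\ell,\lambda)-\iota(h,\lambda)$ is, up to a constant factor, the index of a twisted Dirac operator on $M\times S^1$. This index is a multiple of $\int_MF_0\wedge\ell=0$. We may therefore take $h\in\Har_0$, and (1) follows from the monotonicity above.

For (2) we use the following results of Taubes \cite[Theorem 2 and Proposition 2.2]{Ta}; see also \cite{Sa}. For a smooth $1$-form $a$ and $r\to\infty$, the spectral flow from $\D_0$ to $\D_{ra}$ is $c\,r^2\int_Ma\wedge da+o(r^2)$, with a universal constant $c\ne0$. Moreover, $\D_{ra}$ has $O(r^{3/2})$ eigenvalues in any fixed bounded interval, so the convention at the end points does not matter.

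It follows that $\iota(ra,\lambda)=-c\,r^2\int_Ma\wedge da+o(r^2)$ for $\lambda\in(m-1,m)\setminus\Spec(\D_{ra})$. Since $\int_Ma\wedge da$ takes both signs on coclosed forms, (2) follows.
\hfill$\Box$

\begin{lemma}\label{galerkin}
Let $n=3$, and let $f(s)=s$ or $f(s)=s-\frac12\sqrt{1+s^2}$. Let $a$ be smooth and $\lambda\notin\Spec(\D_a)$. There are $j_0$ and a neighborhood $U$ of $a$ in $a+\Har$ such that, for $j\ge j_0$ and $a'\in U$, the form $((f(\D_{a'})-f(\lambda))v,v)$ on $V_j$ is non-degenerate with Morse index $N_j+\iota(a,\lambda)$.
\end{lemma}
\textit{Proof.} Give $H^{1/2}$ the product $((1+|\D_0|)\cdot,\cdot)$. The form with parameters $(0,\lambda_0)$ is represented by an invertible operator $S$ which commutes with $P_j$. The difference $f(\D_{a'})-f(\D_0)$ is a pseudodifferential operator of order zero which depends continuously on $a'$. Hence the form with parameters $(a',\lambda')$ is represented by $S+K(a',\lambda')$, where $K$ is a norm-continuous family of compact operators.

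We have $P_jKP_j\to K$ in norm, uniformly on compact sets of parameters. Consider the segments from $(0,\lambda_0)$ to $(a',\lambda)$ with $a'$ near $a$. For large $j$, the paths $S+K$ and $S+P_jKP_j$ along these segments have invertible ends and the same spectral flow. The first flow is $-\iota(a,\lambda)$, because $f$ is increasing. The second path is constant on $V_j^\perp$, so its flow is the decrease of the Morse index on $V_j$.
\hfill$\Box$

\medskip
\noindent\textit{Proof of Proposition \ref{test}.} For $n=3$, combine Lemma \ref{flow} (2) with Lemma \ref{galerkin} for $f(s)=s$.

For $n=4$ we solve the Dirac equation for the potential, as in \cite{LY}. Take $k$ disjoint small balls $B(x_l,2s)$. On the $l$-th ball let $\varphi_l=e^{-\tau\dist(\cdot,x_l)^2}w_l$, where $w_l$ is a unit section of $\Spin^+\otimes L$. Since $\varphi_l$ does not vanish, there is a smooth real $1$-form $b$ on $M$ with $ib\cdot\varphi_l=-\D_0\varphi_l$ on each $B(x_l,s)$.

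Let $\zeta_l$ be a cut-off function supported in $B(x_l,s)$ and equal to $1$ on $B(x_l,s/2)$. Then $\D_b(\zeta_l\varphi_l)=d\zeta_l\cdot\varphi_l$ has norm at most $Ce^{-\tau s^2/4}$, while $\|\zeta_l\varphi_l\|\ge c/\tau$. For large $\tau$, the form $q(b,\cdot)$ is therefore negative definite on the span of the $\zeta_l\varphi_l$. A gauge transformation makes $b$ coclosed. Since $P_j\to1$ strongly in $H^1$, projecting the transformed span to $V_j$ gives the required subspace.
\hfill$\Box$

\section{The perturbed functional}

\subsection{The gradient equation}

For $0\le\delta\le1$ we consider the Podolsky \cite{Po} regularization of the Maxwell energy,
$$E_\delta(a)=\tfrac12\|da\|^2+\tfrac12\delta^2\|\Delta a\|^2 .$$
For $\delta>0$, the super-quadratic action is
$$\Lag_\delta(a,\psi)=E_\delta(a)+\tfrac12((\D_a-m)\psi,\psi)-\begin{cases}\frac{\delta}{8}\|\psi\|^4&(n=3),\\[1mm] \frac{\delta}{8m^2}\|\psi^+\|^4&(n=4).\end{cases}$$
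We reduce it in each fiber in the manner of Nehari; compare \cite{SW}. For $n=3$ we maximize over the ray through a unit spinor $v$. For $n=4$ we maximize over $\psi^-$ and over the ray $\psi^+\in\R_+v$. In both cases the result is
\begin{equation}\label{Phi}
\Phi_\delta(a,v)=E_\delta(a)+\frac1{2\delta}\,q(a,v)_+^2,\qquad\|v\|=1.
\end{equation}

We work with $\Phi_\delta$ on the complete manifold $X_j=\A\times S(V_j)$, where $S(V_j)$ is the unit sphere with the $L^2$-metric. It is even in $v$ and its gradient is locally Lipschitz. With $t=q_+/\delta$, we have
\begin{equation}\label{grad}
\partial_a\Phi_\delta[b]=(da,db)+\delta^2(\Delta a,\Delta b)+t\,\partial_aq[b],\qquad \nabla_v\Phi_\delta=2t(P_jT_av-qv).
\end{equation}
Here $\partial_aq[b]=(ib\cdot v,v)$ if $n=3$, and $\partial_aq[b]=2(ib\cdot v,\D_av)$ if $n=4$. The corresponding system is
\begin{equation}\label{pert}
(1+\delta^2\Delta)\Delta a=J(\psi),\qquad\D_a\psi=\mu\psi,\qquad d^*a=0 .
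\end{equation}

The spaces $V_j$ are not gauge invariant, so the Palais-Smale condition takes the following form.

\begin{lemma}\label{PS}
Fix $0<\delta\le1$ and $0<\Lambda<\Lambda'$. There is a function $j(R)$ with the following property. Let $R_\nu\to\infty$ and $j_\nu\ge j(R_\nu)$, and let $(a_\nu,v_\nu)\in X_{j_\nu}$ satisfy
$$\|h(a_\nu)\|\le R_\nu,\qquad\Lambda\le\Phi_\delta(a_\nu,v_\nu)\le\Lambda',\qquad\|\nabla\Phi_\delta(a_\nu,v_\nu)\|\to0 .$$
Then (\ref{pert}) has a smooth normalized solution $(a,\psi,\mu)$ with
\begin{equation}\label{levels}
E_\delta(a)\le\Lambda',\qquad|\mu-m|\le C\sqrt\delta,\qquad E_\delta(a)+C\delta\|\psi\|^4\ge\Lambda,
\end{equation}
where $C$ depends only on $m$ and $\Lambda'$.
\end{lemma}
\textit{Proof.} On the set $\{\Phi_\delta\le\Lambda',\ \|h(a)\|\le R\}$, the form $a$ is bounded in $H^2$ and $q\le\sqrt{2\Lambda'}$. If $n=4$, then $\|\D_av\|$ is bounded and $\|a\cdot v\|\le\|a\|_8\|v\|_{8/3}\le C\|v\|_{H^1}^{1/2}$, so $v$ is bounded in $H^1$. It follows that $(T_a-T_0)v$ is bounded in $L^2$ if $n=3$, and in $L^{8/5}\subset H^{-1/2}$ if $n=4$. These bounds depend on $R$ but not on $j$. Only finitely many $\ell\in\Gamma$ are needed to normalize the points of this set. We can thus choose $j(R)$ so that, for these $\ell$ and all $j\ge j(R)$,
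\begin{equation}\label{tail}
\|u_\ell(1-P_j)(T_a-T_0)v\|_{H^{-1}}\le1/R .
\end{equation}

Let $(\tilde a_\nu,\tilde v_\nu)$ be the normalized pairs. They satisfy the bounds above uniformly in $\nu$. In particular $|\partial_aq[b]|\le C\|b\|_{H^2}$. Taking $b=a_\nu-h(a_\nu)$ in (\ref{grad}), we get
$$\Lambda\le E_\delta(a_\nu)+\tfrac12\delta t_\nu^2\le o(1)+Ct_\nu+\tfrac12\delta t_\nu^2 .$$
Along a subsequence, therefore, $t_\nu\to t>0$ and $q_\nu\to q=\delta t$. Now write
$$T_av-qv=(P_jT_av-qv)+(1-P_j)(T_a-T_0)v .$$
By (\ref{grad}) and (\ref{tail}), we have $T_{\tilde a_\nu}\tilde v_\nu-q_\nu\tilde v_\nu\to0$ in $H^{-1}$.

Since $(T_{\tilde a_\nu}-T_0)\tilde v_\nu$ is precompact in $H^{-1}$, a subsequence of $\tilde v_\nu$ converges to some $v$, in $L^2$ if $n=3$ and in $H^1$ if $n=4$. We may also assume that $\tilde a_\nu\to a$ weakly in $H^2$ and strongly in $L^4$. Then $\partial_aq(\tilde a_\nu,\tilde v_\nu)$ converges in $\A^*$, and (\ref{grad}) shows that $\tilde a_\nu\to a$ strongly in $H^2$. In the limit,
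$$T_av=qv,\qquad \|v\|=1,\qquad \Lambda\le E_\delta(a)+\tfrac12\delta t^2\le\Lambda' ,$$
and the first expression in (\ref{grad}) vanishes for every $b\in\A$.

We set $\mu=m+q$ and $\psi=\sqrt{2t}\,v$ if $n=3$. We set $\mu=\sqrt{m^2+q}$ and $\psi=\sqrt{2t\mu}\,(v+\mu^{-1}\D_av)$ if $n=4$. Then $\D_a\psi=\mu\psi$ and $t\,\partial_aq[b]=-(J(\psi),b)$. Since $J(\psi)$ is coclosed, (\ref{pert}) holds. The solution is smooth by elliptic regularity, because $a\in L^p$ for all $p<\infty$. Finally, $0<q\le\sqrt{2\delta\Lambda'}$, and $\|\psi\|^2$ equals $2t$ or $4t\mu$. This gives (\ref{levels}).
\hfill$\Box$

\subsection{Regularity and estimates}

The rest of this section is devoted to the following result.

\begin{proposition}\label{compact}
Let $(a_\nu,\psi_\nu,\mu_\nu)$ be smooth normalized solutions of (\ref{pert}) with $\delta_\nu\to0$, $\mu_\nu\to m$ and $E_{\delta_\nu}(a_\nu)\le\Lambda'$. If $n=4$, assume that $m>0$, or that $m\ne0$ and all $\delta_\nu$ are zero. Then a subsequence converges in $C^\infty$ to a solution of (\ref{MD}).
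\end{proposition}

We prepare three lemmas for the case $n=4$. We drop the index $\nu$, and constants do not depend on it. We write $|x-y|$ for the Riemannian distance, $\nabla^a$ for the connection on spinors, and
$$F=F_a,\qquad e=|F|^2+\delta^2|\nabla F|^2 .$$
By assumption, $\|a\|_{H^1}+\delta\|a\|_{H^2}+\int_Me\le C$. In particular $\|a\|_4\le C$.

\begin{lemma}\label{local}
There are $\eta_0>0$ and $0<s_0<1$ such that, if $s\le s_0$ and $\|a\|_{L^4(B(x,s))}\le\eta_0$, then
$$s\|\nabla^a\psi\|_{L^2(B(x,s/2))}+s^{5/3}\|\psi\|_{L^{12}(B(x,s/2))}\le C\|\psi\|_{L^2(B(x,s))}.$$
\end{lemma}
\textit{Proof.} Let $\zeta$ be a cut-off function in $B(x,s)$ with $|d\zeta|\le C/s$, and let $p\in\{2,3\}$. We have $\D_0(\zeta\psi)=(\mu-ia\cdot)\zeta\psi+d\zeta\cdot\psi$ and
$$\|a\cdot\zeta\psi\|_p\le\eta_0\|\zeta\psi\|_{4p/(4-p)}\le C\eta_0\|\zeta\psi\|_{W^{1,p}} .$$
For small $\eta_0$, the elliptic estimate gives $\|\zeta\psi\|_{W^{1,p}}\le Cs^{-1}\|\psi\|_{L^p(\operatorname{supp}\zeta)}$. Use this with $p=2$, and then on a smaller ball with $p=3$. The embeddings $W^{1,2}\subset L^4$ and $W^{1,3}\subset L^{12}$ give the result.
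\hfill$\Box$

\begin{lemma}\label{points}
There are $K$, independent of $\nu$, and a set $Z\subset M$ of at most $K$ points, such that $\rho(x)=\dist(x,Z)$ satisfies
$$\rho(x)\le s_0,\qquad\|a\|_{L^4(B(x,\rho(x)/4))}\le\eta_0\qquad\text{for all }x\in M .$$
\end{lemma}
\textit{Proof.} Let $R(x)$ be the largest $s\le1$ with $\|a\|_{L^4(B(x,s))}\le\eta_0$. This function is positive and $1$-Lipschitz. Start with a fixed finite $s_0$-dense set $Z$. As long as the compact set $\{x:4R(x)\le\dist(x,Z)\}$ is non-empty, add to $Z$ a point of this set at which $R$ is smallest.

The added points $x_l$ have non-decreasing radii $R(x_l)<1$, and $|x_l-x_{l'}|\ge4R(x_{l'})$ for $l<l'$. Hence the balls $B(x_l,R(x_l))$ are disjoint, and each contributes $\eta_0^4$ to $\int_M|a|^4$. The process stops after a bounded number of steps.
\hfill$\Box$

\medskip
Thus Lemma \ref{local} applies on every ball $B(x,\rho(x)/4)$. A Whitney covering gives, for any measurable $\Omega\subset M$,
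\begin{equation}\label{whitney}
\int_\Omega\rho\,|\psi||\nabla^a\psi|\le C\int_{\Omega^*}|\psi|^2,\qquad\Omega^*=\bigcup_{x\in\Omega}B(x,\rho(x)/4).
\end{equation}

\begin{lemma}\label{poh}
There is $r_0>0$ with the following property. Let $z\in Z$ and $\delta\le r\le r_0$, and assume that no point of $Z$ has distance from $z$ in $[r/4,4r]$. Put $\mathcal N=\{x:r/2\le|x-z|\le3r\}$. Then
\begin{equation}\label{pohineq}
\int_{B(z,r)}|\psi|^2\le C\int_{\mathcal N}\big(r^{-1}|\psi|^2+e\big)+Cr\int_{B(z,r)}(\rho+\delta)\,e .
\end{equation}
\end{lemma}
\textit{Proof.} \textbf{Step 1.} \textit{The Pohozaev identity.} Let $X$ be a vector field, let $\chi\ge0$ be a function, and write $\nabla X=\chi\,\mathrm{Id}+\kappa$. In a local orthonormal frame $(e_l)$,
$$\D_a(\nabla^a_X\psi)=\nabla^a_X(\D_a\psi)+\sum_le_l\cdot\nabla^a_{\nabla_{e_l}X}\psi+\sum_liF(e_l,X)\,e_l\cdot\psi\pm\tfrac12\mathrm{Ric}(X)\cdot\psi .$$
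Take the $L^2$-product with $\psi$. The left side cancels the first term on the right, because $\D_a\psi=\mu\psi$. The Ricci term is skew-Hermitian and contributes nothing. Hence
\begin{equation}\label{p1}
\mu\int\chi|\psi|^2+2(\iota_XF,J(\psi))=\int O\big(|\kappa||\psi||\nabla^a\psi|\big).
\end{equation}

Let $B=d^*F$. By (\ref{pert}), $J(\psi)=d^*(F+\delta^2dB)$. Since $dF=0$, the Lie derivative of $F$ is $\mathrm L_XF=d\iota_XF$, and so
$$(\iota_XF,J(\psi))=(\mathrm L_XF,F)+\delta^2(d^*\mathrm L_XF,B).$$
We have $\operatorname{div}X=4\chi+\operatorname{tr}\kappa$, and
\begin{align*}
\mathrm L_XF&=\nabla_XF+2\chi F+O(|\kappa||F|),\\
d^*\mathrm L_XF&=\nabla_XB+3\chi B+O\big(|\kappa||\nabla F|+(|\nabla\kappa|+|d\chi|+|X|)|F|\big).
\end{align*}
After integration by parts, the terms in $\chi|F|^2$ cancel and $\delta^2\int\chi|B|^2$ remains. Inserting this in (\ref{p1}) and using $\delta^2|F||\nabla F|\le\delta e$, we obtain
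\begin{equation}\label{p2}
\Big|\int\chi\big(\mu|\psi|^2+2\delta^2|B|^2\big)\Big|\le C\int|\kappa|\big(|\psi||\nabla^a\psi|+e\big)+C\delta\int\big(|\nabla\kappa|+|d\chi|+|X|\big)e .
\end{equation}
By the assumption on $m$, the left side is at least $c\int\chi|\psi|^2$.

\smallskip
\noindent\textbf{Step 2.} \textit{Choice of the vector field.} We claim that there is a vector field $Y$ on $B(z,2r)$ with
\begin{equation}\label{Y}
|Y|\le Cr,\qquad|\nabla^2Y|\le Cr,\qquad|\nabla Y-\mathrm{Id}|\le Cr\rho .
\end{equation}
The gradient of $\frac12|x-z|^2$ satisfies the first two bounds, and its derivative at $z$ is $\mathrm{Id}$. Suppose that $Y$ satisfies the first two bounds and that $\nabla Y=\mathrm{Id}$ on a set $Z'$ with $z\in Z'\subset Z\cap B(z,r/4)$. Let $z'$ be another point of $Z\cap B(z,r/4)$, and put $s=\dist(z',Z')$. The endomorphism $Q=\nabla Y(z')-\mathrm{Id}$ has norm at most $Crs$.

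In normal coordinates $y$ at $z'$, subtract from $Y$ the field $\zeta(y/s)\,Qy$, where $\zeta$ is a cut-off function supported in $\{|y|<1/2\}$ and equal to $1$ near $0$. The first two bounds persist with a larger constant, and now $\nabla Y=\mathrm{Id}$ on $Z'\cup\{z'\}$. After at most $K$ steps, $\nabla Y=\mathrm{Id}$ on $Z\cap B(z,r/4)$. On $B(z,2r)$ the function $\rho$ is the distance to this set, so the third bound follows from the second.

Let $\chi$ be a cut-off function supported in $B(z,2r)$ and equal to $1$ on $B(z,r)$, and take $X=\chi Y$ in (\ref{p2}). On $B(z,r)$ we have $|\kappa|\le Cr\rho$ and $|\nabla\kappa|+|d\chi|+|X|\le Cr$. On $B(z,2r)\setminus B(z,r)$ these two quantities are at most $C$ and $C/r$ respectively, and $\rho\ge3r/4$. By (\ref{whitney}),
$$\int|\kappa||\psi||\nabla^a\psi|\le Cr\int_{B(z,r)}|\psi|^2+Cr^{-1}\int_{\mathcal N}|\psi|^2 .$$
For $r\le r_0$ the first term is absorbed in the left side of (\ref{p2}), and (\ref{pohineq}) follows.
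\hfill$\Box$

\subsection{Compactness}

\textit{Proof of Proposition \ref{compact}.} We pass to subsequences freely. It is enough to bound $a$ and $\psi$ in $L^\infty$. Indeed, $(1+\delta^2\Delta)^{-1}$ is a contraction on each Sobolev space $H^k$ defined by $\Delta$, and $H^k\cap L^\infty$ is an algebra, so (\ref{pert}) then gives uniform bounds in every $H^k$.

Put $\varphi_\nu=\psi_\nu/\max(1,\|\psi_\nu\|)$. If $\|\psi_\nu\|\to\infty$, the first equation in (\ref{pert}) shows that
\begin{equation}\label{Jzero}
J(\varphi_\nu)\to0\quad\text{in the sense of distributions.}
\end{equation}

Suppose first that $n=3$. Since $\|a\cdot\varphi\|\le\|a\|_6\|\varphi\|_3\le C\|\varphi\|_{H^1}^{1/2}$, the $\varphi_\nu$ are bounded in $H^1$ and converge in $L^2$. By (\ref{Jnorm}) and (\ref{Jzero}), $\|\psi_\nu\|$ is bounded. Then $\psi$ is bounded in $L^6$, $a$ is bounded in $H^2\subset L^\infty$, and $\psi$ is bounded in $W^{1,6}\subset L^\infty$.

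For $n=4$ we argue in three steps.

\smallskip
\noindent\textbf{Step 1.} \textit{The spinors converge in $L^2$.} We may assume that $Z_\nu$ converges to a finite set $Z_\infty$, that $a_\nu\to a_\infty$ weakly in $H^1$, and that $\varphi_\nu\to\varphi$ weakly in $L^2$. Then $\D_{a_\infty}\varphi=m\varphi$ on $M$, and in particular $\varphi\in W^{1,4/3}$.

Write $a_\infty=a'+a''$, with $a'$ smooth and $\|a''\|_4$ so small that $\D_0-i+ia''\cdot$ is invertible from $W^{1,p}$ to $L^p$ for $p=\frac43,2,3$. The equation
$$(\D_0-i+ia''\cdot)\varphi=(m-i-ia'\cdot)\varphi$$
gives $\varphi\in W^{1,2}$, and then $\varphi\in W^{1,3}\subset L^{12}$. Hence
\begin{equation}\label{limdecay}
\int_{B(x,s)}|\varphi|^2\le Cs^{10/3}.
\end{equation}

The $\varphi_\nu$ are bounded in $W^{1,4/3}(M)$, and in $L^{12}_{\rm loc}(M\setminus Z_\infty)$ by Lemma \ref{local}. They therefore converge in $L^2_{\rm loc}(M\setminus Z_\infty)$. Thus $|\varphi_\nu|^2$ converges to the sum of $|\varphi|^2$ and point masses $c_z$ at the points $z\in Z_\infty$. Let $\mathfrak e$ be the limit of the measures $e_\nu$.

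Fix $z\in Z_\infty$ and a small $r$. Apply Lemma \ref{poh} at points of $Z_\nu$ which tend to $z$, divide by $\max(1,\|\psi_\nu\|)^2$, and pass to the limit. Using (\ref{limdecay}), we get
$$c_z\le C\big(r^{7/3}+\mathfrak e(B(z,4r)\setminus\{z\})+r^2\big).$$
Letting $r\to0$ gives $c_z=0$. Hence $\varphi_\nu\to\varphi$ in $L^2(M)$.

Suppose that $\|\psi_\nu\|\to\infty$. Then $\|\varphi\|=1$, and $|\varphi^+||\varphi^-|=0$ almost everywhere by (\ref{Jnorm}) and (\ref{Jzero}). The derivative of a Sobolev section vanishes almost everywhere on its zero set. So $m\varphi^-=\D_{a_\infty}\varphi^+=0$ almost everywhere on $\{\varphi^+=0\}$, and likewise $m\varphi^+=0$ on $\{\varphi^-=0\}$. Since $m\ne0$, we get $\varphi=0$, a contradiction.

Therefore $\psi_\nu$ converges in $L^2$. Setting $P(s)=\int_{\{\rho<s\}}|\psi|^2$, we deduce from (\ref{limdecay}) that
\begin{equation}\label{Plim}
\limsup_{\nu\to\infty}P_\nu(s)\le Cs^{10/3}\qquad\text{for each }s>0 .
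\end{equation}

\smallskip
\noindent\textbf{Step 2.} \textit{A pointwise bound.} Let $0<\eta<1$ be a number to be fixed below. In this step $C$ is independent of $\eta$, while $C_\eta$ may depend on it. Choose $s_1\le s_0$ so that the right side of (\ref{Plim}) is less than $\eta s/2$ for $s\le s_1$. Define
$$\sigma=\sup\{s\in(0,s_1]:P(s)\ge\eta s\},$$
with $\sigma=0$ if this set is empty. Applying (\ref{Plim}) at the radii $2^{-l}s_1$ shows that $\sigma_\nu\to0$. For large $\nu$, the monotonicity of $P$ gives
\begin{equation}\label{sigma}
P(\sigma)=\eta\sigma,\qquad P(s)\le\eta s\quad(\sigma\le s\le s_1).
\end{equation}
We claim that, with $\theta=\frac1{10}$ and $\eta$ small,
\begin{equation}\label{point}
|\psi|\le C_\eta\,w\quad\text{on }\{\rho\ge3\sigma\}\setminus Z,\qquad w=\rho^{-\theta}+\sigma^{3/2-\theta}\rho^{\theta-3}.
\end{equation}

We first estimate $a$, using Lemma \ref{kernel}. Let $x\notin Z$ satisfy $2\sigma\le\rho(x)\le s_1/2$. By Lemma \ref{local} and (\ref{sigma}),
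$$\|\psi\|^2_{L^{12}(B(x,\rho(x)/8))}\le C\eta\rho(x)^{-7/3}.$$
By H\"older's inequality, this ball contributes at most $C\eta/\rho(x)$ to the integral $\int|\psi(y)|^2|x-y|^{-2}dy$. Outside the ball we have $|x-y|\ge\frac19\max(\rho(x),\rho(y))$. Summing (\ref{sigma}) over dyadic shells, we see that the remaining contribution is at most $C\eta/\rho(x)+C_\eta$. Hence there is $s_2=s_2(\eta)\le s_1/4$ such that
\begin{equation}\label{asmall}
1+|a|\le C\eta/\rho\qquad\text{on }\{2\sigma\le\rho\le2s_2\}.
\end{equation}

If $3\sigma\le\rho(x)\le s_2$, it follows that $|\D_0\psi|\le C\rho(x)^{-1}|\psi|$ on $B(x,\rho(x)/4)$. Interior estimates and (\ref{sigma}) give $|\psi(x)|\le C\rho(x)^{-3/2}$. On $\{\rho\ge s_2/4\}$, the spinor is bounded in $L^{12}$ by Lemma \ref{local}. So $|a|\le C_\eta$ on $\{\rho\ge s_2/2\}$ by Lemma \ref{kernel}, and $|\psi|\le C_\eta$ on $\{\rho\ge s_2\}$ by interior estimates. Thus (\ref{point}) holds where $\rho\le6\sigma$ and where $\rho\ge s_2$.

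Let $\Theta$ be the supremum of $|\psi|/w$ on $\{\rho\ge3\sigma\}\setminus Z$. It is finite, because $w\ge1$. For $6\sigma\le\rho(x)\le s_2$, Lemma \ref{kernel} gives
$$|\psi(x)|\le C\int_M|x-y|^{-3}(1+|a(y)|)|\psi(y)|\,dy .$$
We split the integral into three regions.
\begin{itemize}
\item The region $\{\rho>s_2\}$ contributes at most $C_\eta$.
\item The region $\{\rho<3\sigma\}$ has volume at most $C\sigma^4$, and on it $|x-y|\ge\rho(x)/2$. It contributes at most
$$C\rho(x)^{-3}\,\|1+|a|\|_4\,P(3\sigma)^{1/2}\,\sigma\le C\sigma^{3/2}\rho(x)^{-3}\le Cw(x).$$
\item The region $\{3\sigma\le\rho\le s_2\}$ contributes at most $C\eta\Theta w(x)$. This follows from (\ref{asmall}) and the inequality
$$\int_M|x-y|^{-3}|y-z|^{-1-\beta}dy\le C_\beta|x-z|^{-\beta}\qquad(0<\beta<3),$$
used with $\beta=\theta$ and $\beta=3-\theta$ and summed over $z\in Z$.
\end{itemize}
Hence $\Theta\le C_\eta+C\eta\Theta$. We now fix $\eta$ with $C\eta\le\frac12$, and (\ref{point}) follows.

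If $\sigma_\nu=0$ along a subsequence, then (\ref{point}) bounds $\psi$ in $L^{12}$. Lemma \ref{kernel} bounds $a$ in $L^\infty$, and then $\psi$ is bounded in $W^{1,12}\subset L^\infty$. In this case the proof is finished.

\smallskip
\noindent\textbf{Step 3.} \textit{The case $\sigma_\nu>0$ does not occur.} By (\ref{sigma}) there is $z\in Z$ with
\begin{equation}\label{mass}
\int_{B(z,\sigma)}|\psi|^2\ge\eta\sigma/K .
\end{equation}

We first show that $\delta\le C\sigma$. If $\delta>0$, interpolation gives $\|a\|_8\le C\|a\|_{H^{3/2}}\le C\delta^{-1/2}$. So $\|a\|_{L^4(B(z,s))}\le\eta_0$ for $s=c\delta$, with a small constant $c$. If $s\ge2\sigma$, then (\ref{mass}), Lemma \ref{local} and (\ref{sigma}) give
$$\eta\sigma/K\le C(\sigma/s)^{10/3}P(s)\le C(\sigma/s)^{10/3}\eta s ,$$
and so $s\le C\sigma$.

Next we estimate the curvature. By (\ref{sigma}) and (\ref{point}), we have $|\psi|^2\le C\rho^{-2\theta}+g$, where $g\ge0$, $\int_Mg\le C\sigma$, and $g\le C\sigma\rho^{-4}$ on $\{\rho\ge3\sigma\}$. Insert this in Lemma \ref{kernel}, treating $B(x,\rho(x)/2)$ and its complement separately. We obtain
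\begin{equation}\label{ebound}
e\le C(1+\sigma^2\rho^{-6})\qquad\text{on }\{\rho\ge6\sigma\}.
\end{equation}

One of the $K+1$ radii $r=20^l\sigma^{2/5}$, $0\le l\le K$, satisfies the hypotheses of Lemma \ref{poh} when $\nu$ is large. On $\mathcal N$ we then have $6\sigma\le r/4\le\rho\le3r$. By (\ref{point}), (\ref{ebound}) and $\delta\le C\sigma$,
\begin{align*}
r^{-1}\int_{\mathcal N}|\psi|^2&\le C\big(r^{14/5}+(\sigma/r)^{14/5}\big)\le C\sigma^{28/25},\\
\int_{\mathcal N}e&\le C\big(r^4+\sigma^2r^{-2}\big)\le C\sigma^{6/5},\\
r\int_{B(z,r)}(\rho+\delta)\,e&\le Cr(\sigma+r^5)\le C\sigma^{7/5}.
\end{align*}
In the last line we used $\int_Me\le C$ on the region $\{\rho<6\sigma\}$ and for the term containing $\delta$. Now (\ref{pohineq}) and (\ref{mass}) give $\sigma\le C\sigma^{28/25}$. This contradicts $\sigma_\nu\to0$.
\hfill$\Box$

\medskip
Theorem \ref{cpt} is the case $\delta_\nu=0$ of Proposition \ref{compact}.

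\section{The topology of the sublevel sets}

For a compact space $Y$ with a free involution, let $\omega\in\check H^1(Y/\pm;\Z_2)$ be the class of the double cover. Let $\ind Y$ be the least $k$ with $\omega^k=0$. This is the index of Fadell and Rabinowitz \cite{FR}. It is monotone under odd continuous maps and subadditive on finite unions of compact invariant sets, and $\ind S^{k-1}=k$. On $X_j$ we use the involution $v\mapsto-v$.

\begin{proposition}\label{index}
For every $\Lambda>0$ there is $k(\Lambda)$ with the following property. Given $R$, for all large $j$ and all $0<\delta\le1$, every compact invariant subset $Y$ of
$$\{(a,v)\in X_j:\ \Phi_\delta(a,v)\le\Lambda,\ \|h(a)\|\le R\}$$
satisfies $\ind Y<N_j+k(\Lambda)$.
\end{proposition}

The point is that $k(\Lambda)$ depends neither on $R$ nor on $\delta$. We will only use that $\|da\|^2\le2\Lambda$ and $q\le\sqrt{2\Lambda}$ on $Y$.

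\subsection{Dimension three: a Leray-Serre type spectral sequence}

\begin{lemma}\label{leray}
Let $\mathcal B\subset\Har$ be a closed ball. Let $(Q_h)_{h\in\mathcal B}$ be a continuous family of quadratic forms on a finite-dimensional Euclidean space $V$, each with at most $p$ non-positive eigenvalues. Then the set
$$\Omega=\{(h,v)\in\mathcal B\times S(V):Q_h(v)\le0\}$$
satisfies $\ind\Omega\le p+b_1$.
\end{lemma}
\textit{Proof.} Consider the projection $\Omega/\pm\to\mathcal B$. Shrinking the component of $v$ in the positive eigenspace of $Q_h$ retracts the fiber over $h$ by deformation onto a projective space of dimension less than $p$, unless the fiber is empty.

The map is proper. So its Leray spectral sequence \cite{Br} has $E_2^{r,s}=H^r(\mathcal B;\mathcal F^s)$, where the stalks of $\mathcal F^s$ are the degree $s$ cohomology groups of the fibers. These terms vanish if $s\ge p$ or $r>b_1$. Hence $\check H^{p+b_1}(\Omega/\pm;\Z_2)=0$.
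\hfill$\Box$

\medskip
\noindent\textit{Proof of Proposition \ref{index} for $n=3$.} Let $(a,v)\in Y$ and $h=h(a)$. Then $\|a-h\|_6\le C_\Lambda$, and
$$|(i(a-h)\cdot v,v)|\le C_\Lambda\|v\|_{12/5}^2\le\tfrac12\big(\sqrt{1+\D_h^2}\,v,v\big)+C'_\Lambda .$$
For $h\in\Har_0$, the second inequality follows from $H^{1/4}\subset L^{12/5}$ and interpolation. It holds for all $h$ with the same constant, since both sides are invariant under $\Gamma$.

Let $f(s)=s-\frac12\sqrt{1+s^2}$. We conclude that $(f(\D_h)v,v)\le f(\lambda_1)$ for some $\lambda_1$ which does not depend on $R$, $j$ or $\delta$. Thus $(a,v)\mapsto(h(a),v)$ maps $Y$ into the set $\Omega$ of Lemma \ref{leray}, with $\mathcal B=\{\|h\|\le R\}$, $V=V_j$ and
$$Q_h(v)=((f(\D_h)-f(\lambda_1))v,v).$$

Given $h_0\in\mathcal B$, choose $\lambda\in(\lambda_1,\lambda_1+1)$ outside $\Spec(\D_{h_0})$. By Lemma \ref{galerkin}, for $h$ near $h_0$ and $j$ large, $Q_h$ has at most $N_j+\iota(h_0,\lambda)$ non-positive eigenvalues. By Lemma \ref{flow} (1), $\iota(h_0,\lambda)\le k_1(\Lambda)$. Finitely many such neighborhoods cover $\mathcal B$. Lemma \ref{leray} now gives $\ind Y\le N_j+k_1(\Lambda)+b_1$ for large $j$.
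\hfill$\Box$

\subsection{Dimension four}

\textit{Proof of Proposition \ref{index} for $n=4$.} The parallelotopes $\ell+\Har_0$, $\ell\in\Gamma$, cover $\Har$. Sort them into $2^{b_1}$ families according to the class of $\ell$ modulo $2\Gamma$. The members of one family are pairwise disjoint. Accordingly, $Y$ is a union of $2^{b_1}$ compact invariant sets. On each of them the map
$$(a,v)\mapsto u_\ell v,\qquad\text{where }h(a)\in\ell+\Har_0,$$
is odd and continuous into $L^2$.

On $Y$, the norms $\|\D_av\|$ and $\|a-\ell\|_4$ are bounded in terms of $\Lambda$. Hence
$$\|\D_0(u_\ell v)\|_{4/3}\le C\|\D_av\|+\|a-\ell\|_4\|v\|\le C_\Lambda .$$
So the map takes its values in a fixed bounded subset of $W^{1,4/3}$, and in the unit sphere of $L^2$. By Lemma \ref{sparse}, each of the $2^{b_1}$ sets has index at most some $k_1(\Lambda)$. Therefore $\ind Y\le2^{b_1}k_1(\Lambda)$.
\hfill$\Box$

\section{Applications to the existence of coupled pairs}

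\textit{Proof of Theorem \ref{main}.} Fix $\Lambda>0$. Let $a_*$ be given by Proposition \ref{test} for $k=k(\Lambda)$, and put $\Lambda'=\Lambda+E_1(a_*)+1$. Fix $0<\delta\le1$ and $R>2\|h(a_*)\|$. Take $j\ge j(R)$ so large that Propositions \ref{test} and \ref{index} apply.

Let $U\subset V_j$ be the subspace of Proposition \ref{test}, and let $Y=\{a_*\}\times S(U)$. Then $\ind Y=N_j+k(\Lambda)$, and $\Phi_\delta=E_\delta(a_*)<\Lambda'$ on $Y$. By Proposition \ref{index}, this value is greater than $\Lambda$. We claim that some $(a,v)\in X_j$ satisfies
\begin{equation}\label{almost}
\|h(a)\|\le R,\qquad\Lambda\le\Phi_\delta(a,v)\le\Lambda',\qquad\|\nabla\Phi_\delta(a,v)\|\le2\Lambda'/R .
\end{equation}

If not, follow the flow of $-\nabla\Phi_\delta/\|\nabla\Phi_\delta\|$ starting from $Y$. It has unit speed, so it stays in $\{\|h(a)\|\le R\}$ up to time $R/2$. Until it reaches the level $\Lambda$, it decreases $\Phi_\delta$ at a rate greater than $2\Lambda'/R$. Since $X_j$ is complete, each trajectory reaches that level before time $R/2$. The crossing is transversal, so the arrival time is continuous. We obtain an odd continuous map from $Y$ into $\{\Phi_\delta\le\Lambda,\ \|h(a)\|\le R\}$. Its image has index at least $N_j+k(\Lambda)$, contrary to Proposition \ref{index}.

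Let $R\to\infty$ in (\ref{almost}). Lemma \ref{PS} gives a solution $(a_\delta,\psi_\delta,\mu_\delta)$ of (\ref{pert}) which satisfies (\ref{levels}), and $\Lambda'$ is independent of $\delta$. By Proposition \ref{compact}, along a sequence $\delta\to0$ these solutions converge smoothly to a solution $(a,\psi)$ of (\ref{MD}).

The last inequality in (\ref{levels}) gives $\frac12\|da\|^2\ge\Lambda$. Hence $J(\psi)=d^*da\not\equiv0$, and $\|F_a\|^2=\|F_0\|^2+\|da\|^2\ge2\Lambda$. Since $\Lambda$ is arbitrary, the theorem follows.
\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{nonab}.} Let $\mathbb T$ be a maximal torus of $G$, with Lie algebra $\mathfrak t\subset\mathfrak g$. Let $P_{\mathbb T}$ be a reduction of $P$, chosen trivial if $n=3$. Since $\pi$ is non-trivial, there is a unit weight vector $w_0\in W$ with non-zero weight.

Define $\xi\in\mathfrak g$ by $\langle\pi_*(Y)w_0,w_0\rangle=i\langle\xi,Y\rangle$ for $Y\in\mathfrak g$, using the invariant inner product which defines the action. The element $\xi$ is $\mathbb T$-invariant, so it lies in $\mathfrak t$. Moreover $\pi_*(Y)w_0=i\langle\xi,Y\rangle w_0$ for $Y\in\mathfrak t$, so $\xi\ne0$.

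Let $L\subset P\times_\pi W$ be the line bundle associated with $P_{\mathbb T}$ and $\mathbb Cw_0$. Let $\mathbb A_0$ be a connection on $P_{\mathbb T}$ with harmonic curvature, and let $A_0$ be the induced connection on $L$. For a solution $(a,\psi)$ of (\ref{MD}), set
$$\mathbb A=\mathbb A_0+|\xi|^{-2}a\otimes\xi,\qquad\Psi=|\xi|^{-1}\psi .$$
The connection $\mathbb A$ preserves $L$ and induces $A_0+ia$ on it, so $\D_{\mathbb A}\Psi=m\Psi$. By the definition of $\xi$,
$$\mathbb J(\Psi)=|\xi|^{-2}J(\psi)\otimes\xi=|\xi|^{-2}(d^*da)\otimes\xi=d_{\mathbb A}^*F_{\mathbb A}.$$
Finally, $\|F_{\mathbb A}\|\ge\|da\|/|\xi|$. The result follows from Theorem \ref{main}.
\hfill$\Box$

\medskip
\noindent\textbf{Concluding Remarks:}

The connections in Theorem \ref{nonab} take their values in a maximal torus. We do not prove the existence of irreducible coupled pairs. In dimension four such a result would have to deal with instanton bubbles which carry no spinor, and Lemma \ref{poh} does not see these.

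Existence in dimension four also remains open for $m\le0$. For $m=0$ the equations are conformally invariant and the mass term disappears from (\ref{p2}). For $m<0$, Theorem \ref{cpt} still holds, but the two terms on the left of (\ref{p2}) have opposite signs, so our regularization does not apply.

\section{Appendix}

We prove here the two technical results used above. In both, $n=4$.

\begin{lemma}\label{kernel}
Let $(a,\psi,\mu)$ be a smooth normalized solution of (\ref{pert}) with $0\le\delta\le1$ and $|\mu|\le\mu_0$. With $C$ independent of $\delta$ and of the solution, we have
\begin{gather*}
|a(x)|\le C+C\int_M\frac{|\psi(y)|^2}{|x-y|^2}\,dy,\qquad e(x)^{1/2}\le C+C\int_M\frac{|\psi(y)|^2}{|x-y|^3}\,dy,\\
|\psi(x)|\le C\int_M\frac{(1+|a(y)|)|\psi(y)|}{|x-y|^3}\,dy .
\end{gather*}
\end{lemma}
\textit{Proof.} We have $\psi=(\D_0-i)^{-1}(\mu-i-ia\cdot)\psi$, and the kernel of $(\D_0-i)^{-1}$ is $O(|x-y|^{-3})$. This gives the last estimate.

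The form $J=J(\psi)$ is orthogonal to $\Har$ by (\ref{pert}), and the spectral theorem gives
$$a-h(a)=\int_0^\infty\gamma(t)\,e^{-t\Delta}J\,dt,\qquad\gamma(t)=1-e^{-t/\delta^2},$$
with $\gamma=1$ if $\delta=0$. Note that $0\le\gamma\le1$ and $\delta\gamma(t)\le\sqrt t$. For $t\ge1$ we have $\|e^{-t\Delta}J\|_{C^2}\le Ce^{-ct}\|J\|_1$. For $t\le1$ and $l\le2$, the $l$-th derivative of the heat kernel is at most $Ct^{-2-l/2}e^{-c|x-y|^2/t}$.

Integrating in $t$, we obtain a kernel of size $O(|x-y|^{-2})$ for $a-h(a)$, and kernels of size $O(|x-y|^{-3})$ for $\nabla(a-h(a))$ and $\delta\nabla^2(a-h(a))$. Since $h(a)$ and $F_0$ are bounded with their derivatives, and $|J|\le|\psi|^2$, the lemma follows.
\hfill$\Box$

\medskip
The embedding $W^{1,4/3}\subset L^2$ is not compact. Nevertheless, each function in a bounded set is detected by a bounded number of wavelet coefficients; compare \cite{Ja}. We use this as follows.

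\begin{lemma}\label{sparse}
For every $C_0$ there are an integer $k$ and an odd map, continuous in the $L^2$-topology, from
$$\mathcal S=\{v:\|v\|=1,\ \|v\|_{W^{1,4/3}}\le C_0\}$$
to $\R^k\setminus\{0\}$.
\end{lemma}
\textit{Proof.} By a partition of unity and local trivializations, we represent $v$ by finitely many real functions $f$ on the unit cube. Let $(c_l(v))_{l\ge1}$ be the list of all their Haar coefficients. The map $v\mapsto c(v)$ is linear, and $\|c(v)\|_{\ell^2}$ is equivalent to $\|v\|$.

Let $p=8/5$. A coefficient $c_Q$ attached to a dyadic cube $Q$ satisfies
$$|c_Q|^p\le|Q|^{p/2-2}\int_Q\int_Q|f(x)-f(y)|^p\,dx\,dy .$$
Also $\sum_{Q\ni x,y}|Q|^{p/2-2}\le C|x-y|^{-4-p/2}$. By the Sobolev embedding $W^{1,4/3}\subset W^{1/2,8/5}$, the sequence $c(v)$ is therefore bounded in $\ell^p$ for $v\in\mathcal S$.

Since $\|c\|_{\ell^2}^2\le\|c\|_{\ell^\infty}^{2-p}\|c\|_{\ell^p}^p$, there is $\tau>0$ with $\|c(v)\|_{\ell^\infty}\ge2\tau$ on $\mathcal S$. The $\ell^2$-bound shows that at most some fixed number $k$ of the $|c_l(v)|$ exceed $\tau$. Put
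$$c_l'(v)=\operatorname{sign}(c_l(v))\,(|c_l(v)|-\tau)_+ .$$
The map $v\mapsto c'(v)\in\ell^2$ is odd and continuous. Each $c'(v)$ is non-zero and has at most $k$ non-zero entries. By the Vandermonde determinant, the map
$$v\mapsto\Big(\sum_{l\ge1}l^{-r}c_l'(v)\Big)_{1\le r\le k}$$
does not vanish on $\mathcal S$.
\hfill$\Box$

\end{document}
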